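\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\Ob}{\mathcal{O}b}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SExt}{\mathcal{E}xt}
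\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\SEnd}{\mathcal{E}nd}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{\Large\textbf{Torsion sheaves on a surface and vector bundles on its canonical curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ce$ be a torsion-free sheaf on a smooth projective surface $S$ containing an integral canonical curve $C$. We determine, in the Chow group and for every curve class, the virtual fundamental class of the Quot scheme of torsion quotients of $\ce$. It vanishes unless the curve class is a multiple $kK_S$. In that case it is, up to an explicit sign, the virtual class of the Quot scheme of rank $k$ quotients of $\ce\vert_C$. Likewise, the virtual class of the moduli space of stable one-dimensional sheaves on $S$ is, up to sign, the fundamental class of the moduli space of stable rank $k$ sheaves on $C$. As a consequence we obtain a Vafa--Intriligator formula for surfaces.
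\end{abstract}

\section{Introduction}

Throughout, $S$ is a smooth connected projective surface over $\mathbf{C}$, with canonical sheaf $K$. The Hilbert scheme of divisors of class $\beta\in\H^2(S,\mathbf{Z})$ carries a virtual fundamental class, and the resulting intersection numbers are the Seiberg--Witten invariants of $S$ \cite{DKO,CK}. One may regard a divisor $D$ as a quotient $\co\rightarrow\co_D$, or simply as a sheaf $\co_D$. This leads to two nonabelian versions of the theory:
\begin{enumerate}[label=(\arabic*)]
\item the schemes $\Quot_S(\ce,\beta,n)$ of quotients $\ce\rightarrow Q$ of a torsion-free sheaf $\ce$ of rank $r$, with $\dim Q\leqslant1$, $c_1(Q)=\beta$ and $\chi(Q)=n$; \label{one}
\item the moduli spaces $M_S(\beta,n)$ of stable one-dimensional sheaves with these invariants. \label{two}
\end{enumerate}
They have virtual classes of dimensions $rn-c_1(\ce)\beta+\beta^2$ and $\beta^2+1$, respectively. Witten \cite{Wit} observed that Seiberg--Witten theory is concentrated along the zero divisor $C$ of a holomorphic $2$-form. The problem we address is to find the cycles, defined by the geometry of $C$, which represent the virtual classes of \ref{one} and \ref{two}.

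Write $\Quot_C(\ce\vert_C,k,n)$ for the scheme of quotients of $\ce\vert_C$ of rank $k$ and Euler characteristic $n$. The letter $\iota$ always denotes the evident closed immersion.

\begin{theorem}[see Theorem \ref{quot}]\label{introquot}
Assume that $S$ has a $2$-form whose zero divisor is an integral curve $C$. Then $[\Quot_S(\ce,\beta,n)]^{\vir}=0$ unless $\beta=kK$ with $0\leqslant k\leqslant r$, and
$$[\Quot_S(\ce,kK,n)]^{\vir}=(-1)^{k\chi(\co_S)+(k-1)n}\,\iota_\ast[\Quot_C(\ce\vert_C,k,n)]^{\vir}$$
in the Chow group with integer coefficients.
\end{theorem}

For smooth $C$, the class on the right is the usual one \cite{MO}; for singular $C$ it is defined in Section \ref{secquot}. We prove the theorem more generally for families of sheaves $\ce$, and for canonical divisors which are disjoint unions of integral curves.

The case of zero-dimensional quotients ($k=0$), with $C$ smooth, is due to Oprea and Pandharipande \cite{OP} for $\ce=\co^{\oplus r}$ and to Stark \cite{Stark} for locally free $\ce$. The case $\ce=\co$, $k=1$ is essentially the formula $\mathrm{SW}(K)=(-1)^{\chi(\co_S)}$ of Chang and Kiem \cite{CK}. For $\beta\neq0$ and $r>1$, earlier work has used torus localization to compute integrals when $\ce=\co^{\oplus r}$. For simply connected minimal surfaces of general type with a smooth canonical curve, Oprea and Pandharipande proved the vanishing statement and evaluated the virtual Euler characteristics \cite[Proposition 22, Theorem 23]{OP}. Further invariants were treated in \cite{Lim,JOP,AJLOP}, also for surfaces not covered by our hypothesis. The answers are sums over the roots of a polynomial, and it is pointed out in \cite{OP} that such expressions resemble the Vafa--Intriligator formula for curves. Theorem \ref{introquot} accounts for the resemblance by an equality of cycles. The corresponding statement for \ref{two} is as follows.

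\begin{theorem}[see Theorem \ref{stable}]\label{introstable}
Under the same assumption, $[M_S(\beta,n)]^{\vir}=0$ unless $\beta=kK$ with $k\geqslant1$, and
$$[M_S(kK,n)]^{\vir}=(-1)^{k\chi(\co_S)+(k-1)n}\,\iota_\ast[M_C(k,n)].$$
Here $[M_C(k,n)]$ is the class of the closure of the locus of stable vector bundles on $C$ of rank $k$ and Euler characteristic $n$.
\end{theorem}

We use the cosection localization of Kiem and Li \cite{KL}. For $k=0$, Stark \cite{Stark} shows that the zero scheme of the trace cosection has dimension equal to the virtual dimension, and finds its multiplicity at a smooth point of the ambient Quot scheme. We use the same cosection and the same two steps, but each step needs a different argument when $k>0$.

First, $\Quot_C(\ce\vert_C,k,n)$ often has excess dimension. We therefore count dimensions on the stack of torsion sheaves, where they do match. Second, we have no smooth points of this stack at our disposal. We show instead that smoothness is unnecessary: if a cosection annihilates all obstructions, and its zero scheme is smooth of the virtual dimension at a point, then the multiplicity there is $(-1)^h$, where $h$ is the dimension of the obstruction space (Proposition \ref{multiplicity}). In our case $h=\dim\Hom(F,F\otimes K)$ for a sheaf $F$ on $C$, and its parity can be computed because $K\vert_C$ is a theta characteristic.

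In Section \ref{applications} we deduce a Vafa--Intriligator formula for an arbitrary locally free sheaf on $S$, and a description of the virtual classes of nested Hilbert schemes. If a connected component of the canonical divisor is reducible or nonreduced, our dimension count does not apply. For such divisors we determine the virtual class only when $\beta=rK$ (Proposition \ref{top}).

\section{Cosections}

\subsection{The Kiem--Li class}

Schemes are of finite type over $\mathbf{C}$. Let $F$ be a vector bundle on a scheme $Y$, and let $\tau:F\rightarrow\co$ be a cosection with zero scheme $Z(\tau)\subset Y$. Viewing $\tau$ as a function on the total space of $F$, we denote its zero set by $F(\tau)$. Kiem and Li \cite[\S2]{KL} define a homomorphism
$$0^!_\tau:A_\ast(F(\tau))\rightarrow A_{\ast-\operatorname{rk}F}(Z(\tau)).$$
On subvarieties lying over $Z(\tau)$ it is the ordinary Gysin map. For any other subvariety $\Gamma\subset F(\tau)$, let $\rho$ be the blow up of $Y$ along $Z(\tau)$, with exceptional divisor $D$. The proper transform $\tilde\Gamma$ lies in the kernel $G$ of the surjection $\rho^\ast F\rightarrow\co(-D)$, and
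\begin{equation}\label{eq:gysin}
0^!_\tau[\Gamma]=-\rho_\ast\bigl(D\cdot0^!_G[\tilde\Gamma]\bigr).
\end{equation}
This homomorphism commutes with restriction to open subschemes of $Y$, and with pushforward from closed subschemes of $Y$.

Now let $X$ be a quasi-projective scheme with a perfect obstruction theory $\phi:E\rightarrow L_X$ of virtual dimension $v$, and put $\Ob=h^1(E^\vee)$. A resolution $[E^{-1}\rightarrow E^0]$ of $E$ determines a cone in $(E^{-1})^\vee$, whose intersection with the zero section is $[X]^{\vir}$ \cite{BF}. A cosection $\sigma:\Ob\rightarrow\co$ induces a cosection of $(E^{-1})^\vee$ with the same zero scheme.

\begin{theorem}[Kiem--Li \cite{KL}]\label{kl}
The cone is supported in $(E^{-1})^\vee(\sigma)$. Its image $[X]^{\vir}_\sigma\in A_v(Z(\sigma))$ under $0^!_\sigma$ is independent of the resolution, is compatible with restriction to open subschemes, and satisfies $\iota_\ast[X]^{\vir}_\sigma=[X]^{\vir}$.
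\end{theorem}

\subsection{A multiplicity formula}

Since $\SHom(\Ob,\co)=\ker(E^{-1}\rightarrow E^0)$, a cosection is the same thing as a section of $h^{-1}(E)$. We call it \emph{strict} if its image under
$$h^{-1}(\phi):h^{-1}(E)\rightarrow h^{-1}(L_X)$$
is zero. This condition is \'etale local on $X$.

\begin{proposition}\label{multiplicity}
Let $\sigma$ be a strict cosection, and let $x$ be a closed point at which the scheme $Z(\sigma)$ is smooth of dimension $v$. Put $h=\dim\Ob\otimes\mathbf{C}(x)$. Then, in a neighbourhood of $x$,
$$[X]^{\vir}_\sigma=(-1)^h[Z(\sigma)].$$
\end{proposition}

\begin{proof}
We shrink all schemes around $x$ whenever necessary. Embed $X$ in a smooth affine variety $Y$ with $T_xY=T_xX$. Then $\dim Y=v+h$, and the ideal $I$ of $X$ is contained in $\mathfrak{m}^2$, where $\mathfrak{m}$ is the ideal of $x$. Choose a free resolution of $E$ whose differential vanishes at $x$, so that $E^{-1}=\co_X^{\oplus h}$. Represent the truncation of $\phi$ by a map of complexes
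$$[\co_X^{\oplus h}\rightarrow E^0]\rightarrow[I/I^2\rightarrow\Omega_Y\vert_X].$$
In degree $0$ this is an isomorphism at $x$, hence near $x$. Since $h^0(\phi)$ is an isomorphism and $h^{-1}(\phi)$ is surjective, it is then surjective in degree $-1$. Thus it is given in degree $-1$ by generators $s_1,\ldots,s_h$ of $I$. The cone of Theorem \ref{kl} is the normal cone $C_{X/Y}$, embedded in $F=Y\times\mathbf{A}^h$ by means of the section $s=(s_i)$.

Lift the components of $\sigma$ to functions $\tau_1,\ldots,\tau_h$ on $Y$. Strictness says that $\sum\tau_is_i\in I^2$, say $\sum\tau_is_i=\sum a_{ij}s_is_j$. Replacing $\tau_i$ by $\tau_i-\sum_ja_{ij}s_j$, we obtain a cosection $\tau$ of $F$ which extends $\sigma$ and satisfies
\begin{equation}\label{eq:orthogonal}
\textstyle\sum\tau_is_i=0\quad\text{on }Y.
\end{equation}
The ideal $J$ of $Z(\sigma)$ in $Y$ is generated by the $\tau_i$ and the $s_i$. As $Z(\sigma)$ is smooth at $x$, we have $J\cap\mathfrak{m}^2=\mathfrak{m}J$ in $\co_{Y,x}$. Hence $s_i\in\mathfrak{m}J$, and by Nakayama's lemma the $\tau_i$ alone generate $J$. We may therefore assume that $Z(\tau)=Z(\sigma)$, and that this scheme is smooth of codimension $h$ in $Y$.

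By (\ref{eq:orthogonal}), the graph of $ts$ lies in $F(\tau)$ for every $t\in\mathbf{C}$. The closure of this family in $F\times\bp^1$ has the zero section as its fibre over $0$, and $C_{X/Y}$ as its fibre over $\infty$ \cite[Remark 5.1.1]{Fulton}. Thus $[C_{X/Y}]=[Y]$ in $A_\ast(F(\tau))$, and
$$[X]^{\vir}_\sigma=0^!_\tau[C_{X/Y}]=0^!_\tau[Y].$$
If $h=0$, then $Y=Z(\sigma)$ and we are done. Otherwise we apply (\ref{eq:gysin}). Since $c(G)=(1-D)^{-1}$, we find
$$0^!_\tau[Y]=-\rho_\ast\bigl(D\cdot c_{h-1}(G)\bigr)=-\rho_\ast(D^h)=(-1)^h[Z(\sigma)].$$
\end{proof}

For smooth $X$, compare \cite[\S2]{KL} and \cite[Proposition 2.1]{Stark}. Pairs $(s,\tau)$ satisfying (\ref{eq:orthogonal}) appear in the work of Polishchuk and Vaintrob \cite{PV}. They are also the local models in Kiem and Park's treatment of cosections through shifted symplectic geometry \cite{KP}.

\begin{example}
Strictness cannot be omitted. Let $X\subset\mathbf{A}^1$ be cut out by $x^b$, with $b\geqslant2$. Multiplication by $x$ is a cosection of $\Ob=\co_X/(x^{b-1})$ whose zero scheme is a reduced point, but $[X]^{\vir}$ has degree $b$.
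\end{example}

\section{Virtual classes of torsion sheaves}

\subsection{The trace cosection}\label{sectrace}

Fix a nonzero $2$-form $\omega$ on $S$, with zero divisor $C$, and put $N=K\vert_C$. In this subsection $C$ is arbitrary. We write $\pi$ for projections along $S$ or $C$, and omit pullbacks along projections from the notation.

Let $\fm$ be the stack of coherent sheaves on $S$ of dimension at most one with $c_1=\beta$ and $\chi=n$, and let $\cq$ be the universal sheaf. The $\co_C$-modules form a closed substack $\fm_C$. The stack $\fm$ is the truncation of a derived stack $\mathbf{M}$ with tangent complex $R\SHom_\pi(\cq,\cq)[1]$ \cite{TV}.

By a \emph{chart} we mean a quasi-projective scheme $X$, given as the truncation of a derived scheme $\mathbf{X}$ with a smooth morphism $\mathbf{X}\rightarrow\mathbf{M}$ of constant relative dimension $e$. Then $L_{\mathbf{X}}\vert_X\rightarrow L_X$ is a perfect obstruction theory \cite{STV}. Since $\chi(Q,Q)=-\beta^2$ for $Q$ in $\fm$, its virtual dimension and obstruction sheaf are
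$$v=e+\beta^2,\qquad\Ob=\SExt^2_\pi(\cq,\cq).$$
We put $X_C=X\times_{\fm}\fm_C$.

\begin{example}\label{chart}
Let $\cv$ be a direct sum of copies of $\co_S(-m)$, where $\co_S(1)$ is ample. Let $U\subset\Quot_S(\cv,\beta,n)$ be the open subscheme of quotients $Q$ with $\H^1(Q(m))=0$. On the open substack of $\mathbf{M}$ defined by this vanishing, $R\SHom_\pi(\cv,\cq)$ is a vector bundle. The surjections form an open substack $\mathbf{U}$ of its total space, with truncation $U$. Hence $U$ is a chart, and in K-theory
$$T^{\vir}_U=\SHom_\pi(\cv,\cq)-R\SHom_\pi(\cq,\cq).$$
Charts of this form cover $\fm$.
\end{example}

On any chart we have the cosection
$$\sigma:\SExt^2_\pi(\cq,\cq)\xrightarrow{\Tr}\H^2(\co_S)\otimes\co\xrightarrow{\omega}\H^2(K)\otimes\co=\co,$$
which is the one used for zero-dimensional quotients in \cite{Stark}. For a sheaf $F$ on $C$ we set
$$h(F)=\dim\Hom(F,F\otimes N).$$

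\begin{lemma}\label{cosection}
The cosection $\sigma$ is strict, and $Z(\sigma)=X_C$ as schemes. The fibre of $\Ob$ at a point of $X_C$ representing a sheaf $F$ has dimension $h(F)$.
\end{lemma}

\begin{proof}
The determinant is a morphism from $\mathbf{M}$ to the derived Picard stack $\mathbf{Pic}$ of $S$, and its tangent map is the trace. (See \cite[\S3, Appendix A]{STV}; equivalently, the trace of the Atiyah class is the Atiyah class of the determinant \cite[\S4]{HT}.) Hence $\sigma$, as a section of $h^{-1}(L_{\mathbf{X}}\vert_X)$, is the image of the section $\omega$ of
$$h^{-1}(L_{\mathbf{Pic}}\vert_X)=\H^2(\co_S)^\vee\otimes\co_X.$$
The map $X\rightarrow\mathbf{Pic}$ factors through the classical Picard stack $\Pic$, so $L_{\mathbf{Pic}}\vert_X\rightarrow L_X$ factors through $L_{\Pic}\vert_X$. In characteristic zero $\Pic$ is smooth, and therefore $h^{-1}(L_{\Pic}\vert_X)=0$. This proves strictness.

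Let $T$ be a scheme over $X$. The sheaf $\SExt^2_\pi(\cq,\cq)$ is the top cohomology of a perfect complex, so its formation commutes with base change. Relative Serre duality gives
$$\Hom(\Ob\vert_T,\co_T)=\Hom(\cq_T,\cq_T\otimes K).$$
The duality pairing is the trace of the composition, so $\sigma\vert_T$ corresponds to multiplication by $\omega$. This map vanishes exactly when $\cq_T$ is an $\co_{C\times T}$-module, which shows that $Z(\sigma)=X_C$. The last assertion is the case where $T$ is a point.
\end{proof}

\begin{lemma}\label{skew}
If $\ce$ is locally free on $S$, then $h(\ce\vert_C)\equiv\chi(\ce,\ce)\bmod2$. In particular $h^0(N)\equiv\chi(\co_S)\bmod2$.
\end{lemma}

\begin{proof}
Put $A=\SEnd(\ce)$. The sequence $0\rightarrow A\rightarrow A\otimes K\rightarrow A\otimes N\rightarrow0$ and Serre duality give
$$h(\ce\vert_C)=h^2(A)-h^0(A)+\dim\ker\bigl(\H^1(A)\xrightarrow{\omega}\H^1(A)^\vee\bigr).$$
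The last map is the skew-symmetric form $(a,b)\mapsto\int_S\omega\cup\Tr(a\cup b)$, so its rank is even.
\end{proof}

\subsection{Sheaves on the canonical curve}

From now on, except in Section \ref{sectop}, we assume:
\begin{equation}\tag{$\ast$}
\text{$C$ is a disjoint union of integral curves $C_1,\ldots,C_t$.}
\end{equation}
Then $KC_a=C_a^2$, and adjunction gives
$$\omega_C=N^{\otimes2},\qquad\chi(\co_{C_a})=-C_a^2,\qquad\chi(N\vert_{C_a})=0.$$
A sheaf on $C$ has a rank $k_a$ and an Euler characteristic $n_a$ on each $C_a$. The vectors $\bk=(k_a)$ and $\bn=(n_a)$ are locally constant on $\fm_C$, and they satisfy
\begin{equation}\label{eq:types}
\textstyle\sum k_a[C_a]=\beta,\qquad\sum n_a=n.
\end{equation}
In particular $\beta^2=\sum k_a^2C_a^2$. Call a sheaf on $C$ \emph{good} if it is locally free, possibly of rank zero, near every singular point of $C$. This is an open condition in flat families.

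\begin{lemma}\label{dimension}
The good locus of $\fm_C$ is smooth of pure dimension $\beta^2$. Its complement has dimension less than $\beta^2$.
\end{lemma}

\begin{proof}
The stack of sheaves on $C$ is the product of the stacks of sheaves on the $C_a$. So we may consider sheaves of rank $k$ on one integral component, which we call $C$ in this proof.

A good sheaf $F$ has a two-term locally free resolution, and $\SExt^1_C(F,F)$ has finite support. Hence $\Ext^2_C(F,F)=0$, and the stack is smooth at $F$ of dimension
$$-\chi_C(F,F)=-k^2\chi(\co_C)=k^2C^2.$$

For the second claim, suppose first that $k=0$. Pairs of commuting nilpotent $j\times j$ matrices form a variety of dimension $j^2-1$ for $j\geqslant1$ \cite{Bar}. Therefore the sheaves of length $j$ supported at a given point of $S$ form a stack of dimension $-1$. Sheaves of finite length on the smooth locus of $C$ form a stack of dimension $0$. Stratifying by the lengths at the singular points, we see that the sheaves whose support meets the singular locus form a substack of dimension at most $-1$.

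Now let $k>0$, and restrict to a quasi-compact open substack $\mathfrak{U}$ on which $\chi(F)$ is constant. Choose $m$ so that $F(m)$ is globally generated and $\H^1(F(m))=0$ for all $F$ in $\mathfrak{U}$. Put $L=\co_C(-m)^{\oplus k}$, and let $\mathfrak{P}$ be the stack of pairs consisting of a sheaf $F$ in $\mathfrak{U}$ and an injection $L\rightarrow F$. The cokernel $T$ of such an injection has finite length $l=\chi(F)-\chi(L)$. A general map $L\rightarrow F$ is injective, so $\mathfrak{P}\rightarrow\mathfrak{U}$ is smooth and surjective, of relative dimension
$$\chi(L,F)=\chi(L,L)+kl=kl-k^2C^2.$$
On the other hand, taking cokernels maps $\mathfrak{P}$ to the stack of sheaves of length $l$ on $C$. The fibre over $T$ is an open subset of
$$\Ext^1_C(T,L)=\H^0(T\otimes L^\vee\otimes\omega_C)^\vee,$$
which has dimension $kl$. If $F$ is not good, then the support of $T$ meets the singular locus. By the case $k=0$, such pairs form a locus of dimension at most $kl-1$ in $\mathfrak{P}$. Hence the sheaves which are not good form a locus of dimension at most $k^2C^2-1$ in $\mathfrak{U}$.
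\end{proof}

The second claim is closely related to Rego's theorem that torsion-free sheaves on integral locally planar curves are limits of vector bundles \cite{Rego}. We need it for sheaves with torsion as well.

\subsection{The sign}

Put $\theta_a=h^0(N\vert_{C_a})$ and
$$\varepsilon(\bk,\bn)=\prod_{a=1}^t(-1)^{k_a\theta_a+(k_a-1)n_a}.$$

\begin{lemma}\label{parity}
If $F$ is a good sheaf with invariants $(\bk,\bn)$, then $(-1)^{h(F)}=\varepsilon(\bk,\bn)$.
\end{lemma}

\begin{proof}
We first show that the parity of $h$ is locally constant on the good locus. Let $X$ be a chart. By Lemmas \ref{cosection} and \ref{dimension}, the good locus of $Z(\sigma)$ is smooth of pure dimension $v$. So $[X]^{\vir}_\sigma$ has a well-defined coefficient on each of its connected components. By Proposition \ref{multiplicity}, this coefficient equals $(-1)^{h(F)}$ at every point of the component. As charts cover $\fm$, the claim follows. (For vector bundles on a smooth curve, it is a case of a theorem of Mumford \cite{Mum}.)

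Since $h$ is additive over the $C_a$, we may suppose that $F$ is supported on one of them, and we drop the index $a$. Write $F=F_0\oplus T$, where $F_0$ is locally free of rank $k$, and $T$ has length $l$ and is supported at smooth points. A module $\bigoplus_i\mathbf{C}[z]/(z^{\lambda_i})$ has an endomorphism algebra of dimension $\sum_{i,j}\min(\lambda_i,\lambda_j)$, which has the parity of $\sum_i\lambda_i$. Hence
$$h(F)=h(F_0)+kl+\dim\End(T)\equiv h(F_0)+(k-1)l\pmod2.$$
As $\chi(F)=\chi(F_0)+l$, it remains to treat a locally free sheaf $F$ of rank $k\geqslant1$.

If $F(m)$ is globally generated, then $k-1$ general sections of it are independent at every point. Thus $F$ is an extension of an invertible sheaf $L$ by $\co(-m)^{\oplus(k-1)}$. Scaling the extension class to zero does not change the parity of $h$, so we may assume that the extension splits. With $A=L(m)$ we then have
$$h(F)=\bigl((k-1)^2+1\bigr)\theta+(k-1)\bigl(h^0(N\otimes A)+h^0(N\otimes A^{-1})\bigr).$$
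By Serre duality $h^0(N\otimes A^{-1})=h^1(N\otimes A)$, so the last bracket has the parity of $\chi(N\otimes A)=\deg A$. Finally $\deg A=\deg F(m)\equiv\chi(F)\bmod k$, and $k(k-1)$ is even. Therefore $h(F)\equiv k\theta+(k-1)\chi(F)\bmod2$.
\end{proof}

For a chart $X$, let $X_C(\bk,\bn)$ be the open and closed subscheme of $X_C$ on which the invariants are $(\bk,\bn)$. We write $[X_C(\bk,\bn)]$ for the class of the closure of its good locus. If $C$ is smooth, this is the fundamental class of a smooth scheme.

\begin{theorem}\label{charts}
For every chart $X$ we have
$$[X]^{\vir}=\sum\varepsilon(\bk,\bn)\,\iota_\ast[X_C(\bk,\bn)],$$
where the sum is over the solutions of \textup{(\ref{eq:types})}.
\end{theorem}

\begin{proof}
The scheme $Z(\sigma)=X_C$ is smooth over $\fm_C$ of relative dimension $e$. By Lemma \ref{dimension}, its good locus is smooth of dimension $v$, and the complement has smaller dimension. Hence $A_v(X_C)$ is freely generated by the closures of the components of the good locus. The coefficients of $[X]^{\vir}_\sigma$ are given by Proposition \ref{multiplicity} together with Lemmas \ref{cosection} and \ref{parity}. Now push forward to $X$.
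\end{proof}

\subsection{Quot schemes}\label{secquot}

Let $B$ be a quasi-projective scheme, and let $\ce$ be a $B$-flat coherent sheaf on $S\times B$ with torsion-free fibres. Consider the relative Quot scheme
$$q:\Quot_S(\ce,\beta,n)\rightarrow B,$$
with universal sequence $0\rightarrow\cs\rightarrow\ce\rightarrow\cq\rightarrow0$. If $G$ is torsion-free and $Q$ is torsion, then
\begin{equation}\label{eq:ext}
\Ext^2(G,Q)=\Hom(Q,G\otimes K)^\vee=0.
\end{equation}
The standard relative obstruction theory of $q$, with virtual tangent complex $R\SHom_\pi(\cs,\cq)$, is therefore perfect. It defines a virtual pullback $q^!$ on Chow groups \cite{Man}. When $B$ is a point, $q^![B]$ is the virtual class.

We realize this Quot scheme as a zero scheme in the product of $B$ and a chart; for zero-dimensional quotients, embeddings of this kind are studied in \cite{Stark2}. Choose $m$ so large that $\H^1(Q(m))=0$ for all the quotients $Q$ in question, and that $\pi^\ast\pi_\ast\ce(m)\rightarrow\ce(m)$ is surjective. Twisting $\ce$ by an invertible sheaf on $B$ changes neither the Quot scheme nor its obstruction theory. After such a twist there is an exact sequence
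$$0\rightarrow\ce'\rightarrow\cv\rightarrow\ce\rightarrow0$$
with $\cv$ as in Example \ref{chart}. The sheaf $\ce'$ is $B$-flat with reflexive fibres, hence locally free.

On the open subscheme of $B\times U$ where $\Ext^1(\ce'_b,Q)=0$, the sheaf $\cw=\SHom_\pi(\ce',\cq)$ is locally free and commutes with base change. This open subscheme contains $\Quot_S(\ce,\beta,n)$, because $\Ext^1(\ce'_b,Q)$ injects into $\Ext^2(\ce_b,Q)$, which vanishes by (\ref{eq:ext}). The composition $\ce'\rightarrow\cv\rightarrow\cq$ is a section of $\cw$ whose zero scheme is $\Quot_S(\ce,\beta,n)$. Its zero scheme on $B\times U_C(\bk,\bn)$ is the relative Quot scheme
$$q_{\bk,\bn}:\Quot_C(\ce\vert_C,\bk,\bn)\rightarrow B.$$
Let $0^!_{\cw}$ be the refined Gysin map of this section. For $\gamma\in A_\ast(B)$ we put
\begin{equation}\label{eq:curveclass}
q_{\bk,\bn}^!\gamma=0^!_{\cw}\bigl(\gamma\times[U_C(\bk,\bn)]\bigr).
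\end{equation}
The complex $\SHom_\pi(\cv,\cq)\rightarrow\cw$ represents $R\SHom_\pi(\ce,\cq)$. So in intrinsic terms, (\ref{eq:curveclass}) is the virtual pullback of $\gamma\times[\fm_C]$ along the map from the Quot scheme to $B\times\fm_C$, where $[\fm_C]$ is the class of the closure of the good locus. When $B$ is a point, we denote $q^!_{\bk,\bn}[B]$ by $[\Quot_C(\ce\vert_C,\bk,\bn)]^{\vir}$.

\begin{lemma}\label{comparison}
\textup{(i)} We have $q^!\gamma=0^!_{\cw}(\gamma\times[U]^{\vir})$ for all $\gamma\in A_\ast(B)$.

\textup{(ii)} If $C$ is smooth, then $q^!_{\bk,\bn}$ is the virtual pullback defined by the standard obstruction theory of Quot schemes of curves.
\end{lemma}

\begin{proof}
All the operations involved commute with projective pushforward in $B$ (\cite[Theorem 4.1]{Man}, \cite[Theorem 6.2]{Fulton}). By resolution of singularities, we may thus assume that $B$ is smooth and $\gamma=[B]$. In this case $q^![B]$ is the virtual class of an absolute obstruction theory, with virtual tangent bundle $T_B+R\SHom_\pi(\cs,\cq)$ in K-theory.

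The bundle $\cw$ and its section are defined on the corresponding open part of the derived scheme $B\times\mathbf{U}$. The derived zero scheme gives a second perfect obstruction theory on $\Quot_S(\ce,\beta,n)$. By functoriality \cite{KKP}, its virtual class is $0^!_{\cw}([B]\times[U]^{\vir})$. Its virtual tangent bundle is
\begin{align*}
T_B+T^{\vir}_U-\cw&=T_B+R\SHom_\pi(\ce,\cq)-R\SHom_\pi(\cq,\cq)\\
&=T_B+R\SHom_\pi(\cs,\cq).
\end{align*}
By Siebert's formula \cite[Theorem 4.6]{Sie}, the virtual class of a quasi-projective scheme depends only on the scheme and on the K-theory class of the virtual tangent bundle. This proves (i).

For (ii), replace $\mathbf{U}$ by the smooth scheme $U_C(\bk,\bn)$. Its tangent bundle is $\SHom_\pi(\cv,\cq)-R\SHom_\pi(\cq,\cq)$, where the second term is now computed on $C$. Since the fibres of $\ce$ are torsion-free, $\ce\vert_C$ is $B$-flat and equals the derived restriction of $\ce$. Hence $R\SHom_\pi(\ce,\cq)$ computed on $S$ agrees with $R\SHom_\pi(\ce\vert_C,\cq)$ computed on $C$, and the same argument applies.
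\end{proof}

\begin{theorem}\label{quot}
Assume $(\ast)$. For every $\gamma\in A_\ast(B)$ we have
$$q^!\gamma=\sum\varepsilon(\bk,\bn)\,\iota_\ast q^!_{\bk,\bn}\gamma\quad\text{in}\quad A_\ast(\Quot_S(\ce,\beta,n)),$$
where the sum is over the solutions of \textup{(\ref{eq:types})}.
\end{theorem}

\begin{proof}
Substitute the formula of Theorem \ref{charts} for $[U]^{\vir}$ into Lemma \ref{comparison}(i). Refined Gysin maps commute with proper pushforward, so the result follows from (\ref{eq:curveclass}).
\end{proof}

Theorem \ref{introquot} is the case where $B$ is a point and $C$ is connected. Indeed, a quotient of $\ce\vert_C$ has rank at most $r$, and $\theta_1\equiv\chi(\co_S)\bmod2$ by Lemma \ref{skew}.

\begin{example}
By Bertini's theorem, $(\ast)$ holds for a general $2$-form whenever $K$ is globally generated. It is preserved by blowing up a point outside $C$, which adds a component $\bp^1$ with $\theta=0$. For locally free $\ce$, Theorem \ref{quot} thus contains a blow up formula for cycles. Each term acquires a factor $(-1)^{(k-1)n}[\Quot_{\bp^1}(\co^{\oplus r},k,n)]$, where $k$ and $n$ are the rank and Euler characteristic on the exceptional curve.
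\end{example}

\section{Applications}\label{applications}

\subsection{Stable sheaves}

Fix a polarization of $S$ and let $\beta\neq0$. The stable locus of $\mathbf{M}$ is a $\mathbf{G}_m$-gerbe over a derived scheme, whose truncation is the quasi-projective scheme $M_S(\beta,n)$. This gives $M_S(\beta,n)$ its perfect obstruction theory, of virtual dimension $\beta^2+1$. Let $M_{C_a}(k,n)$ be the moduli space of stable torsion-free sheaves on $C_a$ of rank $k$ and Euler characteristic $n$. As before, its class is that of the closure of the locus of vector bundles.

\begin{theorem}\label{stable}
Assume $(\ast)$. Then
$$[M_S(\beta,n)]^{\vir}=\sum(-1)^{k\theta_a+(k-1)n}\,\iota_\ast[M_{C_a}(k,n)],$$
where the sum is over the pairs $(a,k)$ with $k[C_a]=\beta$.
\end{theorem}

\begin{proof}
Scalars act trivially on $\SExt^2_\pi(\cq,\cq)$, so $\sigma$ descends to a cosection on $M_S(\beta,n)$. The gerbe has sections \'etale locally, and these are charts with $e=1$. The conclusions of Lemmas \ref{cosection} and \ref{dimension} can be checked \'etale locally, so the proof of Theorem \ref{charts} applies to $M_S(\beta,n)$.

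It remains to identify $Z(\sigma)$. A stable sheaf killed by $\omega$ is indecomposable, hence supported on a single $C_a$. For $\co_{C_a}$-modules, stability on $S$ is the same as slope stability on the integral curve $C_a$.
\end{proof}

Together with Lemma \ref{skew}, this proves Theorem \ref{introstable}.

\begin{example}
Let $S$ be an elliptic surface with integral fibres, and suppose that $C$ is a sum of distinct smooth fibres. Then $\theta_a=1$ for all $a$. Let $\beta$ be $k$ times the fibre class, with $k$ and $n$ coprime. The exponent $k+(k-1)n$ is then always odd. This agrees with a direct calculation: $M_S(\beta,n)$ is a smooth elliptic surface over the same base, its obstruction bundle is $\co(-\sum_aM_{C_a}(k,n))$, and so its virtual class is $-\sum_a[M_{C_a}(k,n)]$.
\end{example}

\subsection{A Vafa--Intriligator formula}

Suppose that $C$ is smooth and connected, of genus $g=K^2+1$, and let $\ce$ be locally free of rank $r$ on $S$. Fix $0<k<r$ and $n\in\mathbf{Z}$, and put
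$$s=r-k,\qquad\delta=c_1(\ce)K,\qquad d=n+k(g-1)-\delta.$$
The kernel of a quotient in $\Quot_C(\ce\vert_C,k,n)$ has rank $s$ and degree $-d$. Choose $\alpha\in\H^2(S,\mathbf{Q})$ with $\alpha K=1$, and define
$$\mu_j=(-1)^{j+1}j!\,\pi_\ast\bigl(\ch_{j+1}(\cq)\cup\alpha\bigr)\in\H^{2j}(\Quot_S(\ce,kK,n),\mathbf{Q}),\qquad j\geqslant1.$$
We write $p_j$ for the $j$-th power sum.

\begin{corollary}\label{vi}
Let $P(x_1,x_2,\ldots)$ be a polynomial which is homogeneous of degree $rn-k\delta+k^2K^2$, where $x_j$ has degree $j$. Then
$$\int_{[\Quot_S(\ce,kK,n)]^{\vir}}P(\mu_1,\mu_2,\ldots)=(-1)^w\sum_{\lambda}\frac{r^{s(g-1)}\,P(p_1(\lambda),p_2(\lambda),\ldots)}{(\lambda_1\cdots\lambda_s)^{\delta+g-1}\prod_{i<j}(\lambda_i-\lambda_j)^{2g-2}}.$$
The sum is over all sets $\lambda=\{\lambda_1,\ldots,\lambda_s\}$ of $s$ distinct $r$-th roots of unity, and
$$w=k\chi(\co_S)+(k-1)n+(g-1)\binom{s}{2}+(s-1)d.$$
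\end{corollary}

\begin{proof}
Let $0\rightarrow\cs_C\rightarrow\ce\vert_C\rightarrow\cq_C\rightarrow0$ be the universal sequence on the curve. Fix $p\in C$, and let $z_1,\ldots,z_s$ be the Chern roots of $\cs_C^\vee\vert_p$. The class $\alpha$ restricts to the class of $p$. By Grothendieck--Riemann--Roch for $C\subset S$, it follows that
$$\iota^\ast\mu_j=(-1)^{j+1}j!\,\ch_j(\cq_C)\vert_p=p_j(z).$$
By Theorem \ref{introquot}, it therefore suffices to prove that
\begin{equation}\label{eq:vi}
\int_{[\Quot_C(\ce\vert_C,k,n)]^{\vir}}R(z)=(-1)^{(g-1)\binom s2+(s-1)d}\sum_\lambda\frac{R(\lambda)\,J(\lambda)^{g-1}}{(\lambda_1\cdots\lambda_s)^{\delta}}
\end{equation}
for every symmetric polynomial $R$ whose degree is the virtual dimension. Here
$$J(\lambda)=r^s(\lambda_1\cdots\lambda_s)^{-1}\prod_{i<j}(\lambda_i-\lambda_j)^{-2}.$$

For the trivial bundle, (\ref{eq:vi}) is the Vafa--Intriligator formula in the form proved by Marian and Oprea \cite[Theorem 3]{MO}. We recall the standard reduction to this case (compare \cite{Holla}). Tensoring the bundle with an invertible sheaf on $C$ does not change the left hand side. It changes $\delta$ by a multiple of $r$ and $d$ by a multiple of $s$, so the right hand side is also unchanged. Thus we may assume that $\delta\leqslant0$.

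Bundles on $C$ of the same rank and degree are deformation equivalent, and the integral is deformation invariant. So we may take the bundle to be $\co^{\oplus(r-1)}\oplus\co(-D)$, where $D$ is a reduced divisor of degree $-\delta$. Its Quot scheme is cut out in that of $\co^{\oplus r}$ by a section of $\bigoplus_{x\in D}\cs_C^\vee\vert_x$. The virtual tangent bundles differ by this vector bundle, so the virtual classes are related by its Euler class, as in the proof of Lemma \ref{comparison}. This Euler class is $(z_1\cdots z_s)^{-\delta}$, which gives (\ref{eq:vi}).
\end{proof}

\begin{remark}
For $g\geqslant2$ and $n$ large, Popa and Roth \cite{PR} show that $\Quot_C(\ce\vert_C,k,n)$ is irreducible and generically smooth of the expected dimension. Up to sign, $[\Quot_S(\ce,kK,n)]^{\vir}$ is then the class of a subvariety, and in particular it is nonzero. For $\ce=\co^{\oplus r}$ this subvariety compactifies the space of degree $d$ maps from the canonical curve to the Grassmannian $G(s,r)$.
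\end{remark}

\begin{example}
Take $g=2$, $\ce=\co^{\oplus2}$, $k=1$ and $n=0$. The Quot scheme of the curve parametrizes the subsheaves $\co(-p)\subset\co\subset\co^{\oplus2}$, so it is $C\times\bp^1$. Its virtual class is $K_C+2H$, where $H$ is the hyperplane class of $\bp^1$. The first Chern class of the virtual tangent bundle of $\Quot_S(\co^{\oplus2},K,0)$ restricts to $2c_1(R\pi_\ast\cq_C)=-4H$. By Theorem \ref{introquot}, the virtual Euler characteristic is $-8(-1)^{\chi(\co_S)}$. This is the constant term of the series $(-1)^{\chi(\co_S)}(16q-8)/(1-4q)^2$ obtained by torus localization in \cite[\S1.8]{OP}.
\end{example}

\subsection{Nested Hilbert schemes}

Take $B=S^{[n_0]}$, and let $\ce=\ci$ be the universal ideal sheaf. The relative Quot scheme is the nested Hilbert scheme $S^{[n_0,n_1]}_\beta$ of inclusions $I_1(-D)\subset I_0$, where $I_i$ has colength $n_i$ and $D$ has class $\beta$. Here $n=n_1-n_0-\beta(\beta+K)/2$. The class $q^![B]$ is the virtual class constructed in \cite{GSY}, since the virtual tangent bundles agree in K-theory. Theorem \ref{quot} gives the following.

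\begin{corollary}
Let $C$ be an integral canonical curve. Then $[S^{[n_0,n_1]}_\beta]^{\vir}$ vanishes unless $\beta=0$ or $\beta=K$, and
\begin{align*}
[S^{[n_0,n_1]}_0]^{\vir}&=(-1)^{n_1-n_0}\,\iota_\ast q^!_{0,n}[S^{[n_0]}],\\
[S^{[n_0,n_1]}_K]^{\vir}&=(-1)^{\chi(\co_S)}\,\iota_\ast q^!_{1,n}[S^{[n_0]}].
\end{align*}
\end{corollary}

For $n_0=0$ and smooth $C$, the first formula is the expression $(-1)^{n}[C^{[n]}]$ used by Tanaka and Thomas in Vafa--Witten theory \cite{TT}. The universal subsheaf $\cs$ is again a flat family of torsion-free sheaves, so Theorem \ref{quot} can be iterated. It thus applies to chains of any length of torsion-free sheaves of equal rank.

\subsection{Arbitrary canonical divisors}\label{sectop}

Finally we drop the assumption $(\ast)$. It was not used in Section \ref{sectrace} or in Lemma \ref{comparison}(i).

\begin{proposition}\label{top}
Let $S$ be any surface with $p_g>0$, let $C$ be an effective canonical divisor, and let $\ce$ be locally free of rank $r$. Then $[\Quot_S(\ce,rK,n)]^{\vir}$ vanishes unless $n=\chi(\ce\vert_C)$. In that case it is $(-1)^{\chi(\ce,\ce)}$ times the class of the point $x=[\ce\rightarrow\ce\vert_C]$.
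\end{proposition}

\begin{proof}
By Lemma \ref{comparison}(i), the virtual class is the pushforward of $0^!_{\cw}[U]^{\vir}_\sigma$. This class lives on the scheme of quotients of $\ce\vert_C$ with first Chern class $rK$. The kernel of such a quotient is zero-dimensional, hence zero, because $\ce\vert_C$ is pure. So this scheme is empty unless $n=\chi(\ce\vert_C)$, and then it is the reduced point $x$.

The stack $\fm_C$ is smooth at the vector bundle $\ce\vert_C$, of dimension $-r^2\chi(\co_C)=\beta^2$. By Proposition \ref{multiplicity} and Lemmas \ref{cosection} and \ref{skew}, we have $[U]^{\vir}_\sigma=(-1)^{\chi(\ce,\ce)}[U_C]$ near $x$. The virtual dimension of the Quot scheme is $\chi(\SEnd(\ce)\otimes N)=0$, so the rank of $\cw$ equals the dimension of $U_C$ at $x$. The section of $\cw$ cuts out a reduced point on $U_C$, and therefore $0^!_{\cw}[U_C]=[x]$.
\end{proof}

For $\ce=\co$ this recovers the theorem of Chang and Kiem \cite{CK}, without the results of Green and Lazarsfeld that they use to find a smooth point of the Hilbert scheme.

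{\small
\begin{thebibliography}{99}
\bibitem{AJLOP} Arbesfeld, N., Johnson, D., Lim, W., Oprea, D., Pandharipande, R.: The virtual $K$-theory of Quot schemes of surfaces, J. Geom. Phys. 164 (2021)
\bibitem{Bar} Baranovsky, V.: The variety of pairs of commuting nilpotent matrices is irreducible, Transform. Groups 6, 3--8 (2001)
\bibitem{BF} Behrend, K., Fantechi, B.: The intrinsic normal cone, Invent. Math. 128, 45--88 (1997)
\bibitem{CK} Chang, H.-L., Kiem, Y.-H.: Poincar\'e invariants are Seiberg--Witten invariants, Geom. Topol. 17, 1149--1163 (2013)
\bibitem{DKO} D\"urr, M., Kabanov, A., Okonek, C.: Poincar\'e invariants, Topology 46, 225--294 (2007)
\bibitem{Fulton} Fulton, W.: Intersection Theory (2nd ed.), Springer, Berlin (1998)
\bibitem{GSY} Gholampour, A., Sheshmani, A., Yau, S.-T.: Nested Hilbert schemes on surfaces: virtual fundamental class, Adv. Math. 365 (2020)
\bibitem{Holla} Holla, Y. I.: Counting maximal subbundles via Gromov--Witten invariants, Math. Ann. 328, 121--133 (2004)
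\bibitem{HT} Huybrechts, D., Thomas, R. P.: Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes, Math. Ann. 346, 545--569 (2010)
\bibitem{JOP} Johnson, D., Oprea, D., Pandharipande, R.: Rationality of descendent series for Hilbert and Quot schemes of surfaces, Selecta Math. 27 (2021)
\bibitem{KL} Kiem, Y.-H., Li, J.: Localizing virtual cycles by cosections, J. Amer. Math. Soc. 26, 1025--1050 (2013)
\bibitem{KP} Kiem, Y.-H., Park, H.: Cosection localization via shifted symplectic geometry, arXiv:2504.19542 (2025)
\bibitem{KKP} Kim, B., Kresch, A., Pantev, T.: Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee, J. Pure Appl. Algebra 179, 127--136 (2003)
\bibitem{Lim} Lim, W.: Virtual $\chi_{-y}$-genera of Quot schemes on surfaces, J. London Math. Soc. 104, 1300--1341 (2021)
\bibitem{Man} Manolache, C.: Virtual pull-backs, J. Algebraic Geom. 21, 201--245 (2012)
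\bibitem{MO} Marian, A., Oprea, D.: Virtual intersections on the Quot scheme and Vafa--Intriligator formulas, Duke Math. J. 136, 81--113 (2007)
\bibitem{Mum} Mumford, D.: Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. 4, 181--192 (1971)
\bibitem{OP} Oprea, D., Pandharipande, R.: Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics, Geom. Topol. 25, 3425--3505 (2021); numbering as in arXiv:1903.08787
\bibitem{PV} Polishchuk, A., Vaintrob, A.: Algebraic construction of Witten's top Chern class, Contemp. Math. 276, 229--249 (2001)
\bibitem{PR} Popa, M., Roth, M.: Stable maps and Quot schemes, Invent. Math. 152, 625--663 (2003)
\bibitem{Rego} Rego, C. J.: Compactification of the space of vector bundles on a singular curve, Comment. Math. Helv. 57, 226--236 (1982)
\bibitem{STV} Sch\"urg, T., To\"en, B., Vezzosi, G.: Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes, J. Reine Angew. Math. 702, 1--40 (2015)
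\bibitem{Sie} Siebert, B.: Virtual fundamental classes, global normal cones and Fulton's canonical classes, in: Frobenius Manifolds, Vieweg, 341--358 (2004)
\bibitem{Stark} Stark, S.: Cosection localization and the Quot scheme $\Quot^l_S(\ce)$, arXiv:2107.08025 (2021)
\bibitem{Stark2} Stark, S.: On the Quot scheme $\Quot^l_S(\ce)$, arXiv:2107.03991 (2021)
\bibitem{TT} Tanaka, Y., Thomas, R. P.: Vafa--Witten invariants for projective surfaces I: stable case, J. Algebraic Geom. 29, 603--668 (2020)
\bibitem{TV} To\"en, B., Vaqui\'e, M.: Moduli of objects in dg-categories, Ann. Sci. \'Ecole Norm. Sup. 40, 387--444 (2007)
\bibitem{Wit} Witten, E.: Monopoles and four-manifolds, Math. Res. Lett. 1, 769--796 (1994)
\end{thebibliography}
}

\end{document}
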